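# Sharp Geometric Bounds on the Power of Thermal Machines at Arbitrary Driving Speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much power a finite quantum refrigerator or heat engine can deliver near its Carnot limit when its spectrum is only partly controllable. For Lindblad dynamics, we prove a quadratic trade-off between power and efficiency, which is governed by the distance between the Gibbs spectra at the two bath temperatures. Such a law was known to leading order for slowly driven, leak-free machines with Onsager symmetry. Our relation is exact and holds for every driving speed, temperature difference and coupling protocol, with or without time-reversal symmetry. For smooth, non-degenerate spectra, we then find the best possible coefficient at the Carnot limit. If both baths induce the same reversible relaxation, this coefficient follows in closed form from a matrix geometric mean. Optimal machines outperform the adiabatic bound, by an unbounded factor in the case of a weakly anharmonic qutrit.

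---

A thermal machine reaches its Carnot bound only by producing no entropy, and its power normally vanishes in this limit. How fast it vanishes depends on the dynamics of the working system. The general trade-off relations obtained in linear response [1] and far from equilibrium [2,3] bound power by a function that goes to zero linearly at the ideal efficiency.

For slow driving, dissipation is described by a thermodynamic length [4], which gives such relations a geometric form [5]. Within this framework, Eglinton and Brandner found that power generically decays quadratically [6]. They considered adiabatic machines with Onsager symmetry and no heat leaks, and expanded in the frequency and the temperature difference at fixed protocol shape. For a two-stroke refrigerator, their result reads

$$
J_q\le \mathcal Z\,\frac{(\varepsilon_{\rm C}-\varepsilon)^2}{\varepsilon_{\rm C}^2},\qquad
\mathcal Z=\frac{(\mathcal S_{\lambda_2}-\mathcal S_{\lambda_1})^3}{2\beta_{\rm e}^3(\mathcal C_{\lambda_1}+\mathcal C_{\lambda_2})\mathcal L^2}. \tag{1}
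$$

Here, $J_q$ is the cooling power, $\varepsilon$ the coefficient of performance, $\varepsilon_{\rm C}$ its Carnot value and $\mathcal L$ the thermodynamic length of the cycle. The equilibrium entropy $\mathcal S$ and heat capacity $\mathcal C$ are taken at the inverse temperature $\beta_{\rm e}$ of the environment and at the control values where the baths are switched.

The heat capacities in Eq. (1) reflect the irreversibility of connecting a small system to a new bath [7]. This loss is tied to limited control. Bauer, Brandner and Seifert showed in linear response that Carnot efficiency requires control over the amplitude of the whole Hamiltonian [8]. Lekscha *et al.* found the maximal efficiency under restricted control, assuming that each bath contact thermalizes the system completely [9]; see also Ref. [10]. These works leave open whether the quadratic law survives an optimization over all protocols and, if so, with which coefficient.

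In this article, we answer both questions for Lindblad dynamics. The quadratic law follows from limited control alone and needs none of the assumptions on speed, heat leaks or symmetry. Its sharp coefficient has the structure of Eq. (1), but contains a dynamical quantity in place of the heat capacity.

We consider a $d$-level system with Hamiltonian $H_\lambda$. The controls $\lambda$ lie in a compact convex set $\Lambda\subset\mathbb R^m$ with non-empty interior. The system couples to a reservoir (r) and an environment (e) and evolves according to

$$
\partial_t\rho_t=-\frac i\hbar[H_{\lambda_t}+V_t,\rho_t]+\sum_{x={\rm r,e}}\kappa^x_t\,\mathsf D^x_{\lambda_t}\rho_t . \tag{2}
$$

The Lindblad generator $\mathsf D^x_\lambda$ annihilates the Gibbs state $\varrho^x_\lambda\propto e^{-\beta_xH_\lambda}$. A *protocol* consists of arbitrary measurable $\tau$-periodic functions $\lambda_t\in\Lambda$ and $\kappa^x_t\in[0,1]$, a bounded periodic field $V_t$ and finitely many instantaneous unitary kicks per period. Quenches, isolated strokes, repeated switching and simultaneous contact with both baths are thus all allowed. We consider periodic states of full rank.

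The heat currents are $j^x_t=\kappa^x_t\,{\rm tr}[H_{\lambda_t}\mathsf D^x_{\lambda_t}\rho_t]$. Per cycle, the heat uptake from the reservoir is $Q=\tau J_q=\int_0^\tau dt\,j^{\rm r}_t$ and the applied work is $W=-\int_0^\tau dt\,(j^{\rm r}_t+j^{\rm e}_t)$. The entropy production is $\Sigma=\beta_{\rm e}W+A_qQ$ with $A_q=\beta_{\rm e}-\beta_{\rm r}$. We assume $Q>0$ and measure the deviation from the Carnot limit by

$$
\delta\equiv\frac{\Sigma}{|A_q|Q}=\begin{cases}\varepsilon_{\rm C}/\varepsilon-1&\text{for refrigerators }(A_q<0),\\ 1-\eta/\eta_{\rm C}&\text{for engines }(A_q>0),\end{cases} \tag{3}
$$

where $\varepsilon=Q/W$ and $\eta=-W/Q$. The von Neumann entropy $S_t$ obeys

$$
\dot S_t=\sum_x\beta_xj^x_t+\sigma_t,\qquad \sigma_t=\sum_x\kappa^x_t\sigma^x,\qquad \sigma^x=-{\rm tr}[(\mathsf D^x_\lambda\rho)(\ln\rho-\ln\varrho^x_\lambda)]. \tag{4}
$$

At this stage, our only assumption is that the baths thermalize the system at finite, non-zero rates. That is, there are $\gamma,\Gamma>0$ such that, for all $\rho$ and $\lambda$,

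$$
\|\mathsf D^x_\lambda\rho\|_1\le\Gamma r_x,\qquad \sigma^x\ge\gamma r_x^2,\qquad r_x\equiv\|\rho-\varrho^x_\lambda\|_1 . \tag{5}
$$

The second condition follows from Pinsker's inequality and a modified logarithmic Sobolev inequality. The latter holds, for instance, for every Davies generator with a unique stationary state [11]. We do not require detailed balance.

We now follow the vector $p_t$ of decreasingly ordered eigenvalues of $\rho_t$. Unitary evolution leaves it unchanged, and the $\ell^1$ distance between ordered spectra is at most the trace-norm distance between the matrices [12]. Hence,

$$
\|\dot p_t\|_1\le\Gamma\sum_x\kappa^x_tr_x,\qquad |j^x_t|\le\tfrac12\mathcal E\Gamma\kappa^x_tr_x, \tag{6}
$$

where $\mathcal E$ is the largest spectral width of $H_\lambda$. Let $\pi_{\beta,\lambda}$ be the ordered Gibbs spectrum, and let $\mathcal D$ be the $\ell^1$ distance between the two sets $\mathbb M^x=\{\pi_{\beta_x,\lambda}:\lambda\in\Lambda\}$. If $\mathcal D>0$, a machine has to cross a region where it is out of equilibrium with both baths, whatever the controls.

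To quantify this effect, we define

$$
\xi_t=\min\{1,{\rm dist}(p_t,\mathbb M^{\rm e})/\mathcal D\},\qquad \chi_t=4\int_0^{\xi_t}ds\,\min\{s,1-s\}.
$$

Then $r_{\rm e}\ge\mathcal D\xi$ and $r_{\rm r}\ge\mathcal D(1-\xi)$, while $0\le\chi\le2\xi$ and $0\le1-\chi\le2(1-\xi)$. Equations (5) and (6) give

$$
|\dot\chi_t|\le\frac{4\Gamma}{\mathcal D}\min\{\xi,1-\xi\}\sum_x\kappa^xr_x\le\frac{4\Gamma}{\gamma\mathcal D^2}\,\sigma_t . \tag{7}
$$

With $\bar S=S-\frac12\ln d$, the balance (4) implies

$$
\beta_{\rm r}j^{\rm r}-\partial_t(\chi\bar S)=(1-\chi)\beta_{\rm r}j^{\rm r}-\chi\beta_{\rm e}j^{\rm e}-\chi\sigma_t-\dot\chi\bar S . \tag{8}
$$

The first two terms on the right add up to at most $\bar\beta\mathcal E\Gamma\sigma_t/\gamma\mathcal D$, where $\bar\beta=\max_x\beta_x$. The third is non-positive. The fourth is bounded through Eq. (7) and $|\bar S|\le\frac12\ln d$. Integrating over one period thus yields

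$$
\delta\ge\delta_0\equiv\frac{\gamma\beta_{\rm r}\mathcal D^2}{\Gamma|A_q|(2\ln d+\bar\beta\mathcal E\mathcal D)}. \tag{9}
$$

Equations (5) and (6) and the Cauchy–Schwarz inequality also give $Q^2\le(\Gamma^2\mathcal E^2/4\gamma)\tau\Sigma$, which is a linear trade-off of the type found in Ref. [2]. Writing it as $J_q\le(\Gamma^2\mathcal E^2/4\gamma)|A_q|\delta$ and multiplying the right-hand side by $\delta/\delta_0\ge1$, we obtain

$$
J_q\le Z_0\,\delta^2,\qquad Z_0\equiv\frac{\Gamma^3\mathcal E^2(2\ln d+\bar\beta\mathcal E\mathcal D)}{4\gamma^2\beta_{\rm r}}\left(\frac{A_q}{\mathcal D}\right)^2 . \tag{10}
$$

This relation is our first main result. *If $\mathcal D>0$, the bounds (9) and (10) hold for every protocol, without any expansion.* For engines, the power $P=\eta J_q$ obeys $P\le Z_0(\eta_{\rm C}-\eta)^2/\eta_{\rm C}$. The coefficient $Z_0$ stays bounded as $A_q\to0$ whenever $\mathcal D$ is of order $|A_q|$.

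The condition $\mathcal D>0$ cannot be dropped. Take the qubit refrigerator of Ref. [6], whose level spacing is proportional to $\lambda\in[1,2]$, and fix $\beta_{\rm e}<\beta_{\rm r}<2\beta_{\rm e}$. Begin the reservoir stroke with the jump $2\to2\beta_{\rm e}/\beta_{\rm r}$ and continue slowly to $1$. Begin the environment stroke with the jump $1\to\beta_{\rm r}/\beta_{\rm e}$ and continue slowly to $2$. This is the familiar spin Carnot cycle [13], for which $\delta$ and $J_q$ are both of order $1/\tau$. Hence $J_q/\delta^2$ is unbounded. The bound (1) therefore does not extend to parameterizations that depend on $A_q$.

To find the sharp coefficient, we fix $\beta\equiv\beta_{\rm e}$ and let $\beta_{\rm r}$ vary in a compact interval $I\subset(0,\infty)$ that contains $\beta$ in its interior. We require Eq. (5) uniformly on $I$ and make two further assumptions.

1. $H_\lambda$ is smooth and non-degenerate, and $\mathcal S_\lambda$ is not constant. The generators $\mathsf D^x_\lambda$ are smooth in $\lambda$ and $\beta_x$ and commute with $[H_\lambda,\cdot\,]$, as in the rotating-wave approximation.
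2. The map $(\beta',\lambda)\mapsto\pi_{\beta',\lambda}$ and its differential are injective on $I\times\Lambda$.

The second assumption expresses limited control and makes $\mathcal D$ of order $|A_q|$. It holds if the ratios of the level spacings determine $\lambda$ smoothly, which by Whitney's embedding theorem is generic for $d\ge2m+3$.

Near $\pi_\lambda\equiv\pi_{\beta,\lambda}$, we describe deviations by vectors with zero sum and use the Fisher product $\langle y,z\rangle=\sum_ny_nz_n/\pi_{\lambda,n}$ with norm $|\cdot|$. On such vectors, $-\mathsf D^x_\lambda$ acts as a relaxation matrix $\mathsf K^x$, which we evaluate at $\beta_x=\beta$. The controls move the Gibbs spectrum within $\mathcal T={\rm span}\{\partial_\mu\pi_\lambda\}$. The temperature moves it along $h=-\partial_\beta\pi_{\beta,\lambda}$, where $\beta^2|h|^2=\mathcal C_\lambda$. We write $\Pi$ for the orthogonal projector onto $\mathcal T^\perp$.

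During a change of baths, the rescaled deviation $y=(p-\pi_\lambda)/A_q$ obeys, to leading order,

$$
\dot y=-\sum_x\kappa^x_t\mathsf K^xz^x,\qquad z^{\rm e}=y-u_t,\qquad z^{\rm r}=y-u_t-h, \tag{11}
$$

where $u_t\in\mathcal T$ describes small displacements of the controls. We define the *switching capacity*

$$
\tilde{\mathcal C}^+_\lambda\equiv2\beta^2\inf\left\{\int_0^Tdt\sum_x\kappa^x_t\langle z^x,\mathsf K^xz^x\rangle+\frac12|\Pi(y_T-h)|^2\right\}. \tag{12}
$$

The infimum runs over $T\ge0$, all couplings and all bounded $u_t$, with $y_0=0$. The last term is the cost of a final quench and relaxation. The capacity $\tilde{\mathcal C}^-_\lambda$ for the switch from r to e is defined in the same way, with $y_0=h$ and final cost $\frac12|\Pi y_T|^2$.

Let $\mathcal L^x(\lambda,\lambda')$ be the geodesic distance in $\Lambda$ for the thermodynamic metric $\beta^{-2}\langle d\pi_\lambda,(\mathsf K^x)^{-1}d\pi_\lambda\rangle$. To any closed polygon with vertices $\lambda_1,\dots,\lambda_{2N}$ and $\lambda_{2N+1}=\lambda_1$, we assign

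$$
\begin{aligned}
\Delta\mathcal S&=\sum_{k=1}^N(\mathcal S_{\lambda_{2k}}-\mathcal S_{\lambda_{2k-1}}),\qquad
\tilde{\mathcal C}=\sum_{k=1}^N(\tilde{\mathcal C}^+_{\lambda_{2k-1}}+\tilde{\mathcal C}^-_{\lambda_{2k}}),\\
\mathcal L&=\sum_{k=1}^N\left[\mathcal L^{\rm r}(\lambda_{2k-1},\lambda_{2k})+\mathcal L^{\rm e}(\lambda_{2k},\lambda_{2k+1})\right].
\end{aligned}\tag{13}
$$

Let $J_{\max}(\delta)$ be the supremum of $J_q$ over all protocols and all $\beta_{\rm r}\in I$ with deviation at most $\delta$. Let $\delta_{\min}(A_q)$ be the infimum of the deviation over all protocols at given $A_q$. In the Supplemental Material, we prove that

$$
\lim_{\delta\to0}\frac{J_{\max}(\delta)}{\delta^2}=\mathcal Z^*\equiv\sup\frac{\Delta\mathcal S^3}{2\beta^3\tilde{\mathcal C}\mathcal L^2},\qquad
\lim_{A_q\to0}\frac{\delta_{\min}(A_q)}{|A_q|}=g^*\equiv\inf\frac{\tilde{\mathcal C}}{2\beta\Delta\mathcal S}, \tag{14}
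$$

where the extrema run over polygons with $\Delta\mathcal S>0$. These identities are our second main result. *Under assumptions 1 and 2, both constants are finite and positive, and Eq. (14) holds separately for refrigerators and for engines.* If all $H_\lambda$ commute, the optimum is approached without auxiliary fields or kicks. Otherwise, these are used to suppress coherences, and Eq. (14) still bounds the performance when they are unavailable.

The problem (12) can be solved if $\mathsf K^{\rm e}=\mathsf K$ obeys detailed balance, so that it is self-adjoint, and $\mathsf K^{\rm r}=c\mathsf K$ with a constant $c>0$. Both capacities then equal

$$
\tilde{\mathcal C}_\lambda=\beta^2\left\langle\Pi h,(\mathsf K_+\#\mathsf K_-)^{-1}\Pi h\right\rangle,\qquad \mathsf K_\pm\equiv\Pi\mathsf K^{\pm1}\Pi, \tag{15}
$$

where $\mathsf K_\pm$ act on $\mathcal T^\perp$ and $\mathsf A\#\mathsf B=\mathsf A^{1/2}(\mathsf A^{-1/2}\mathsf B\mathsf A^{-1/2})^{1/2}\mathsf A^{1/2}$ is the matrix geometric mean [14]. It is optimal to exchange the baths suddenly. The controls jump at the same moment, as is common in optimal protocols [15], and follow exponential transients before and after. Moreover, two strokes suffice, so that

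$$
\mathcal Z^*=\sup_{\lambda_1\ne\lambda_2}\frac{(\mathcal S_{\lambda_2}-\mathcal S_{\lambda_1})^3}{2\beta^3(\tilde{\mathcal C}_{\lambda_1}+\tilde{\mathcal C}_{\lambda_2})\left[(1+c^{-1/2})\mathcal L^{\rm e}(\lambda_1,\lambda_2)\right]^2}. \tag{16}
$$

Choosing $T=0$ in Eq. (12) gives the hierarchy

$$
\tilde{\mathcal C}_\lambda\le\mathcal C^\perp_\lambda\equiv\beta^2|\Pi h|^2\le\mathcal C_\lambda . \tag{17}
$$

Replacing $\tilde{\mathcal C}$ with $\mathcal C$ recovers Eq. (1). Since $\beta\langle h,\partial_\mu\pi_\lambda\rangle=\partial_\mu\mathcal S_\lambda$, the second inequality is strict wherever the gradient of the entropy is non-zero. The intermediate quantity $\mathcal C^\perp$ describes a quench followed by complete thermalization, as in Ref. [9]. Driving the system while it relaxes can do better still.

As an illustration, we consider a qutrit with levels $\hbar\Omega(0,\lambda,2\lambda+\alpha)$, where $\lambda\in[1,2]$ and the anharmonicity $0<|\alpha|<1$ is fixed. Two baths of the same kind induce jumps between neighboring levels. We write $\pi_0,\pi_1,\pi_2$ for the Gibbs weights and $f_n$ for the equilibrium probability flux from level $n-1$ to level $n$. Equation (15) then gives

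$$
\tilde{\mathcal C}_\lambda=\frac{(\alpha\beta\hbar\Omega)^2}{\sqrt{\left(\frac1{f_1}+\frac1{f_2}\right)\left[f_1\left(\frac1{\pi_0}+\frac2{\pi_1}\right)^2+f_2\left(\frac2{\pi_1}+\frac1{\pi_2}\right)^2\right]}} . \tag{18}
$$

If $\alpha\to0$ with finite, non-zero jump rates, the coefficient $\mathcal Z$ of Eq. (1) remains bounded over all two-stroke cycles, whereas $\mathcal Z^*$ grows as $\alpha^{-2}$. The gain over the adiabatic bound is thus unlimited. So is the gain over a single quench, since $\tilde{\mathcal C}_\lambda/\mathcal C^\perp_\lambda\to0$ for $f_1/f_2\to\infty$ at fixed $\alpha$.

In summary, limited control enforces a quadratic decay of power under every protocol, and Eq. (14) gives its exact coefficient. Since Eqs. (10) and (14) do not rely on time-reversal symmetry, they also answer, for this class of machines, a question raised in Ref. [6]. Breaking the symmetry can change the coefficient through $\mathsf K^x$, but not the exponent. Our results take the master equation (2) as given. They do not cover strong coupling or coherent conductors, for which a corresponding sharp bound remains to be found.

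---

# Supplemental Material

## I. Preamble

Section II reduces the quantum dynamics to an equation for the spectrum. Sections III and IV prove Eq. (14), first by constructing optimal cycles and then by bounding arbitrary protocols. Section V derives Eqs. (15), (16) and (18).

Assumptions 1 and 2 apply throughout. We abbreviate

$$
a=|A_q|,\qquad X=\Sigma/a^2,\qquad Y=\sqrt{\tau\Sigma},\qquad \pi^x_\lambda=\pi_{\beta_x,\lambda}.
$$

Constants $C$, and those implied by $O(\cdot)$, may change from line to line. They never depend on the protocol or on $a$, except in Sec. III, where the shape of the cycle is fixed. Further dependences are shown as subscripts.

An injective immersion of a compact convex set is bi-Lipschitz, so $\mathcal D\ge a/C$. Equation (9) and the linear trade-off below it then give

$$
\delta\ge a/C,\qquad Q\le C\min\{X,Y\}. \tag{S1}
$$

We also note the identities

$$
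\delta/a=X/Q,\qquad J_q/\delta^2=Q^3/(XY^2). \tag{S2}
$$

## II. Dynamics of the Spectrum

In this section, $\mathsf K^x$ and the Fisher product are evaluated at $(\beta_x,\lambda_t)$. For small $a$ and any state, we claim that

$$
\dot p=-\sum_x\kappa^x\mathsf K^x(p-\pi^x_{\lambda_t})+O(\sigma_t), \tag{S3}
$$

$$
\langle p-\pi^x_{\lambda_t},\mathsf K^x(p-\pi^x_{\lambda_t})\rangle\le(1+Cr_x)\,\sigma^x. \tag{S4}
$$

Since $|r_{\rm r}-r_{\rm e}|=O(a)$, either both distances are bounded away from zero or both are small. In the first case, the claims follow directly from Eqs. (5) and (6).

In the second case, $\rho$ is non-degenerate. By perturbation theory, its eigenvectors $|n_\rho\rangle$ differ from those of $H_{\lambda_t}$ by $O(r_x)$. Its eigenvalues differ from its diagonal elements in the energy basis by $O(r_x^2)$. Because $\mathsf D^x$ commutes with $[H_\lambda,\cdot\,]$, it does not mix diagonal and off-diagonal elements. Therefore,

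$$
\dot p_n=\sum_x\kappa^x\langle n_\rho|\mathsf D^x(\rho-\varrho^x)|n_\rho\rangle=-\sum_x\kappa^x\left\{[\mathsf K^x(p-\pi^x)]_n+O(r_x^2)\right\}.
$$

Together with Eq. (5), this proves Eq. (S3).

Next, set $\Delta=\rho-\varrho^x$. We have $\ln\rho-\ln\varrho^x=\mathsf J\Delta+O(r_x^2)$, where $\mathsf J$ multiplies $\Delta_{ln}$ by $(\ln\pi^x_l-\ln\pi^x_n)/(\pi^x_l-\pi^x_n)$ for $l\ne n$ and $\Delta_{nn}$ by $1/\pi^x_n$. Thus,

$$
\sigma^x=-{\rm tr}[(\mathsf D^x\Delta)(\mathsf J\Delta)]+O(r_x^3).
$$

This quadratic form splits into a diagonal and an off-diagonal part. The off-diagonal part is non-negative, as follows from Eq. (5) for small off-diagonal $\Delta$. The diagonal part equals the left-hand side of Eq. (S4) up to $O(r_x^3)$. Using $r_x^3\le r_x\sigma^x/\gamma$ proves Eq. (S4).

Applying Eq. (5) to small diagonal $\Delta$ also shows that $\langle z,\mathsf K^xz\rangle\ge\gamma\|z\|_1^2$. Hence $\mathsf K^x$ is invertible and the thermodynamic metrics are positive definite.

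## III. Optimal Cycles

Write $u_t=\upsilon^\mu_t\partial_\mu\pi_\lambda$. At fixed $T$, $\upsilon_t$ and $\kappa^x_t$, the cost in Eq. (12) is continuous in $\lambda$. The infima $\tilde{\mathcal C}^\pm_\lambda$ are therefore upper semicontinuous, and it suffices to consider polygons with vertices in the interior of $\Lambda$. The cost is also continuous under bounded almost-everywhere convergence of the controls, so we may restrict these to step functions.

Fix such a polygon with $\Delta\mathcal S>0$. Choose step controls at its vertices with total capacity $\tilde{\mathcal C}'$, and smooth interior paths along its edges with total length $\mathcal L'$. These values can be taken arbitrarily close to $\tilde{\mathcal C}$ and $\mathcal L$.

We keep $\rho_t$ diagonal in the energy basis by using the counterdiabatic field [16] on smooth segments and a change of eigenbasis at each jump. Neither is needed if all $H_\lambda$ commute. The populations then obey Eq. (S3) without remainder. At each vertex $\lambda_i$, we perform four steps.

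1. Apply $\lambda_t=\lambda_i+A_q\upsilon_t$ and the chosen couplings for the time $T$.
2. Couple only to the new bath $x$, with $\kappa^x=1$. Quench $u$ to the value that minimizes $|z^x|$ and wait for the time $1/a$.
3. Move to $\lambda_{i+1}$ along the chosen path, smoothly corrected by $O(a)$ to match its starting point. Use the same constant thermodynamic speed on all edges, with total duration $\tau'$ of order $a^{-2}$ or larger.
4. Wait for the time $1/a$.

After each waiting period, the state is exponentially close to equilibrium. The cycle thus has a unique diagonal periodic state, and the steps can be evaluated separately.

In steps 1 and 2, Eq. (11) holds up to $O(a)$. The entropy produced in step 2 is the initial relative entropy, up to an exponentially small term. Summed over the vertices, these steps produce the entropy $a^2\tilde{\mathcal C}'/2\beta^2+O(a^3)$ and exchange heat $O(a)$.

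In step 3, the standard slow-driving expansion [17] gives $p=\pi^x-(\mathsf K^x)^{-1}\dot\pi^x+O(\tau'^{-2})$, apart from an exponentially decaying transient of size $O(1/\tau')$. Step 4 produces the entropy $O(\tau'^{-2})$. Since $\tau/\tau'\to1$, we find for $a\to0$ and either sign of $A_q$

$$
Q=\frac{\Delta\mathcal S}{\beta}+o(1),\qquad \Sigma=\left(\frac{a^2\tilde{\mathcal C}'}{2\beta^2}+\frac{\beta^2\mathcal L'^2}{\tau}\right)[1+o(1)]. \tag{S5}
$$

Choosing $\tau'=a^{-3}$ gives $\delta/a\to\tilde{\mathcal C}'/2\beta\Delta\mathcal S$. Choosing $\tau'=2\beta^4\mathcal L'^2/a^2\tilde{\mathcal C}'$ gives

$$
\frac\delta a\to\frac{\tilde{\mathcal C}'}{\beta\Delta\mathcal S},\qquad \frac{J_q}{\delta^2}\to\frac{\Delta\mathcal S^3}{2\beta^3\tilde{\mathcal C}'\mathcal L'^2}.
$$

As $a$ can be varied continuously, it follows that $\liminf J_{\max}/\delta^2\ge\mathcal Z^*$ and $\limsup\delta_{\min}/a\le g^*$. Comparison with Eqs. (10) and (S1) shows that $\mathcal Z^*<\infty$ and $g^*>0$. Since $\mathcal S_\lambda$ is not constant, we also have $\mathcal Z^*>0$ and $g^*<\infty$.

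## IV. Arbitrary Protocols

We now show that every protocol is dominated by a polygon. *For each $\zeta>0$ there is an $a_0>0$ such that every protocol with $a<a_0$ admits a polygon and a number $f\in[0,1]$ with*

$$
\beta Q\le\Delta\mathcal S+\zeta X,\qquad \frac{\tilde{\mathcal C}}{2\beta^2}\le(f+\zeta)X,\qquad \beta\mathcal L\le\left(\sqrt{1-f}+\zeta\right)Y+\zeta X. \tag{S6}
$$

The polygon may be empty, in which case $\Delta\mathcal S=\tilde{\mathcal C}=\mathcal L=0$. The method of isolating transition layers and charging each with a minimal cost is borrowed from the variational theory of phase boundaries [18].

### A. Transitions and Strokes

Fix a small $\theta>0$, such that $\theta a\le\mathcal D/4$. Let $\mathbb N^x$ be the set of spectra within $\ell^1$ distance $\theta a$ of $\mathbb M^x$. Outside this set we have $r_x>\theta a$, and hence

$$
\kappa^xr_x\le\frac{\sigma_t}{\gamma\theta a}\qquad\text{for }p_t\notin\mathbb N^x. \tag{S7}
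$$

A *transition* is an open time interval during which $p_t$ avoids both sets and whose end points lie in different sets. During a transition, $\chi$ changes by at least $1/2$. By Eq. (7), the $i$th transition therefore produces an entropy $\Sigma_i\ge\gamma\mathcal D^2/8\Gamma$. Transitions alternate in direction, and their number per period obeys

$$
2N\le CX, \tag{S8}
$$

with $C$ independent of $\theta$. We number them so that the odd ones lead from e to r, and we set $f=\sum_i\Sigma_i/\Sigma$.

The intervals between transitions are alternately r-*strokes*, which avoid $\mathbb N^{\rm e}$, and e-*strokes*, which avoid $\mathbb N^{\rm r}$. If $N=0$, the whole period is one stroke and we take the empty polygon. These definitions refer only to the state, so the couplings remain arbitrary.

If the $i$th transition starts in $\mathbb N^x$, we choose the vertex $\lambda_i$ such that its initial spectrum is within $\theta a$ of $\pi^x_{\lambda_i}$. By Eqs. (6), (S7) and (S8), throughout this transition,

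$$
\|p_t-\pi_{\lambda_i}\|_1\le s_i\equiv C\left(a+\frac{\Sigma_i}{\theta a}\right),\qquad \sum_is_i\le C_\theta\,aX. \tag{S9}
$$

### B. Heat Uptake

Outside the r-strokes, Eqs. (6) and (S7) give $|j^{\rm r}|\le C_\theta\sigma_t/a$. On the r-strokes, the same bound holds for $|j^{\rm e}|$, so Eq. (4) yields $\beta_{\rm r}j^{\rm r}\le\dot S+C_\theta\sigma_t/a$.

The Gibbs weights are bounded away from zero. The entropy at either end of the $i$th transition therefore differs from $\mathcal S_{\lambda_i}$ by at most $Cs_i$. Integrating over the period and using Eq. (S9) gives $\beta_{\rm r}Q\le\Delta\mathcal S+C_\theta aX$. Since $Q\le CX$, we obtain

$$
\beta Q\le\Delta\mathcal S+C_\theta\,aX. \tag{S10}
$$

### C. Switching Cost

Consider a transition $(t_0,t_1)$ from e to r; the opposite direction is treated identically. We will show that

$$
\frac{\tilde{\mathcal C}^+_{\lambda_i}}{2\beta^2}\le\frac{\Sigma_i}{a^2}+C\theta+C_\theta\sqrt a. \tag{S11}
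$$

The left-hand side is at most $\max_\Lambda|h|^2/2$. We may thus assume that $\Sigma_i/a^2$ does not exceed this constant, so that $s_i\le C_\theta a$.

Both $r_x$ exceed $\theta a$. The bi-Lipschitz property then implies $|\lambda_t-\lambda_i|+a\le C_\theta r_x$ for both $x$. Define

$$
y=\frac{p_t-\pi_{\lambda_i}}{A_q},\qquad u_t=\frac{(\lambda_t-\lambda_i)^\mu\,\partial_\mu\pi_{\lambda_i}}{A_q}.
$$

Taylor's theorem gives $p_t-\pi^x_{\lambda_t}=A_qz^x+O_\theta(r_x^2)$, with $z^x$ as in Eq. (11). Evaluating $\mathsf K^x$ and the Fisher product at $(\beta,\lambda_i)$ changes them by $O_\theta(r_x)$. Equations (S3) and (S4) thus become

$$
\dot y=-\sum_x\kappa^x\mathsf K^xz^x+O_\theta(\sigma_t/a),\qquad a^2\langle z^x,\mathsf K^xz^x\rangle\le(1+C_\theta r_x)\sigma^x.
$$

To remove large excursions of the controls, set $\hat\kappa^x=\kappa^x$ when $r_x\le\sqrt a$ and $\hat\kappa^x=0$ otherwise. The discarded terms in $\dot y$ are at most $C_\theta\kappa^xr_x/a\le C_\theta\sigma_t/a^{3/2}$. Hence $y$ solves Eq. (11) with couplings $\hat\kappa^x$ and an additional force $F_t$, where

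$$
\int_{t_0}^{t_1}dt\,|F_t|\le C_\theta\sqrt a,\qquad \int_{t_0}^{t_1}dt\sum_x\hat\kappa^x\langle z^x,\mathsf K^xz^x\rangle\le(1+C_\theta\sqrt a)\frac{\Sigma_i}{a^2}. \tag{S12}
$$

Initially, $|y_{t_0}|\le C\theta$. The final spectrum is within $\theta a$ of some $\pi^{\rm r}_{\lambda'}$ with $|\lambda'-\lambda_i|\le C_\theta a$. It follows that $|\Pi(y_{t_1}-h)|\le C\theta+C_\theta a$.

Let $\hat y$ solve Eq. (11) with the same $\hat\kappa^x$ and $u_t$, without force and with $\hat y_{t_0}=0$. This solution is admissible in Eq. (12). The difference $e=y-\hat y$ obeys $\dot e=-\sum_x\hat\kappa^x\mathsf K^xe+F$. Taking the product with $e$ shows first that $|e_t|\le|e_{t_0}|+\int_{t_0}^t|F|$, and then that

$$
\frac12|e_{t_1}|^2+\int_{t_0}^{t_1}dt\sum_x\hat\kappa^x\langle e,\mathsf K^xe\rangle\le\frac12\left(|e_{t_0}|+\int_{t_0}^{t_1}dt\,|F_t|\right)^2. \tag{S13}
$$

The cost in Eq. (12) is a non-negative quadratic form in $z^{\rm r}$, $z^{\rm e}$ and $\Pi(y_T-h)$. Its square root therefore obeys the triangle inequality. With Eqs. (S12) and (S13), the square root of the cost of $\hat y$ is at most $\sqrt{\Sigma_i}/a+C\theta+C_\theta\sqrt a$. Squaring proves Eq. (S11). Summing over all transitions and using Eq. (S8), we obtain

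$$
\frac{\tilde{\mathcal C}}{2\beta^2}\le(f+C\theta+C_\theta\sqrt a)X. \tag{S14}
$$

### D. Thermodynamic Length

At each point $\pi_\lambda\in\mathbb M^{\rm e}$, the form $\langle v,(\mathsf K^x)^{-1}v\rangle$ is positive definite on all vectors with zero sum. We extend it to a continuous Riemannian metric on the probability simplex, with norm $\|\cdot\|_x$, and use this metric to measure $x$-strokes.

Fix $\zeta'>0$. There is a $b>0$ with the following property. Any curve that stays within distance $b$ of $\mathbb M^{\rm e}$, and whose ends lie within $b$ of $\pi_\lambda$ and $\pi_{\lambda'}$, has length at least $\beta\mathcal L^x(\lambda,\lambda')-\zeta'$.

Otherwise, there would be a sequence of violating curves with $b\to0$ and bounded lengths. Parameterized at constant speed, a subsequence converges uniformly to a Lipschitz curve in $\mathbb M^{\rm e}$, which lifts to $\Lambda$ by assumption 2. Since length is lower semicontinuous and $\mathcal L^x$ is continuous, this curve would be shorter than the geodesic distance between its ends, which is impossible.

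We next bound the speed on an $x$-stroke. By Eq. (S4) and continuity, we can decrease $b$ such that

$$
\|\mathsf K^x(p-\pi^x_{\lambda_t})\|_x\le(1+\zeta')\sqrt{\sigma^x}
$$

whenever $r_x\le b$ and $a$ is small. If $r_x>b$, bath $x$ contributes at most $C\sigma_t/b$ to the speed. The other bath contributes at most $C_\theta\sigma_t/a$ by Eq. (S7). Since $\kappa^x\sqrt{\sigma^x}\le\sqrt{\sigma_t}$, Eq. (S3) gives, for $a<b$,

$$
\|\dot p_t\|_x\le(1+\zeta')\sqrt{\sigma_t}+C_\theta\sigma_t/a .
$$

The strokes together produce the entropy $(1-f)\Sigma$. By the Cauchy–Schwarz inequality, their total length is at most $(1+\zeta')\sqrt{1-f}\,Y+C_\theta aX$.

The lower bound on the length applies to every stroke, with two kinds of exceptions.

- An adjacent transition has $s_i>b$. By Eq. (S9), there are at most $C_\theta aX/b$ such strokes.
- The stroke reaches distance $b$ from $\mathbb M^{\rm e}$. It starts at distance $O(a)$ and must cross the layer between $b/2$ and $b$, where both $r_x\ge b/4$ for small $a$. By Eqs. (5) and (6), this produces an entropy of at least $b^2/C$. There are thus at most $Ca^2X/b^2$ such strokes.

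Each exceptional edge has length at most $C$. Using Eq. (S8) for the remaining ones, we arrive at

$$
\beta\mathcal L\le(1+\zeta')\sqrt{1-f}\,Y+(C\zeta'+C_{\theta,b}\,a)X. \tag{S15}
$$

Equations (S10), (S14) and (S15) yield Eq. (S6) if we choose first $\theta$ and $\zeta'$, then $b$, and finally $a_0$ sufficiently small.

### E. Trade-off Relations

By Eq. (S1), the limit $\delta\to0$ forces $a\to0$, so Eq. (S6) applies. If $X/Y\notin[1/R,R]$ for some $R>1$, Eqs. (S1) and (S2) give $J_q/\delta^2\le C/R$. We fix $R$ so large that $C/R<\mathcal Z^*$.

For $X/Y\in[1/R,R]$, the definition of $\mathcal Z^*$ and Eq. (S6) imply

$$
\left(\frac{\Delta\mathcal S}\beta\right)^3\le4\mathcal Z^*\frac{\tilde{\mathcal C}}{2\beta^2}(\beta\mathcal L)^2\le\left[4f(1-f)\mathcal Z^*+C_R\zeta\right]XY^2 .
$$

Since $4f(1-f)\le1$ and $\beta Q\le\Delta\mathcal S+\zeta X$, it follows that $J_q/\delta^2\le\mathcal Z^*+C_R\zeta$. As $\zeta$ is arbitrary, $\limsup J_{\max}/\delta^2\le\mathcal Z^*$.

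Similarly, $\Delta\mathcal S\le\tilde{\mathcal C}/2\beta g^*$ and Eq. (S6) give $Q\le[(1+\zeta)/g^*+\zeta/\beta]X$. Hence $\liminf\delta_{\min}/a\ge g^*$. Together with Sec. III, this proves Eq. (14).

## V. Proportional Baths

### A. Switching Capacity

Let $\mathsf K^{\rm e}=\mathsf K$ be self-adjoint and $\mathsf K^{\rm r}=c\mathsf K$. We use $\int dt\,(c\kappa^{\rm r}+\kappa^{\rm e})$ as a new time variable and set $\kappa=c\kappa^{\rm r}/(c\kappa^{\rm r}+\kappa^{\rm e})$. Equation (11) becomes $v\equiv\dot y=-\mathsf K(y-u-\kappa h)$.

We extend the protocol by $y=u=\kappa=0$ for $t<0$, and by $\kappa=1$ and $u=(1-\Pi)(y_T-h)$ for $t>T$. The final relaxation then reproduces the last term in Eq. (12). The total cost is

$$
\mathcal I=\int_{-\infty}^\infty dt\left[\langle v,\mathsf K^{-1}v\rangle+\kappa(1-\kappa)\langle h,\mathsf Kh\rangle\right], \tag{S16}
$$

where the second term describes the heat leak.

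The condition $u\in\mathcal T$ is equivalent to $\Pi(y-\kappa h+\mathsf K^{-1}v)=0$. As in the periodic problem of Ref. [8], we optimize each frequency separately. Differentiating the constraint and taking the Fourier transform yields

$$
\mathsf M\hat v=\hat\nu\,\Pi h,\qquad \mathsf M\equiv\Pi(1+i\omega\mathsf K^{-1}),
$$

where $\hat\nu$ is the transform of the compactly supported distribution $\dot\kappa$. Under this constraint, $\langle\hat v,\mathsf K^{-1}\hat v\rangle$ is minimal for $\hat v=\hat\nu\,\mathsf K\mathsf M^\dagger(\mathsf M\mathsf K\mathsf M^\dagger)^{-1}\Pi h$. The terms linear in $\omega$ cancel in $\mathsf M\mathsf K\mathsf M^\dagger=\mathsf K_++\omega^2\mathsf K_-$.

Choose a basis of $\mathcal T^\perp$ with

$$
\mathsf K_+\phi_j=k_j^2\,\mathsf K_-\phi_j,\qquad \langle\phi_i,\mathsf K_-\phi_j\rangle=\delta_{ij},\qquad k_j>0,
$$

and set $h_j=\langle\phi_j,h\rangle$. The minimum at frequency $\omega$ is then $|\hat\nu|^2\sum_jh_j^2/(k_j^2+\omega^2)$. Bessel's inequality for the vector $\mathsf Kh$ and the product $\langle\cdot,\mathsf K^{-1}\cdot\rangle$ gives $\langle h,\mathsf Kh\rangle\ge\sum_jh_j^2$.

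Let $w_j$ solve $\dot w_j=k_j(\kappa-w_j)$ with $w_j=0$ for $t<0$. Then $0\le w_j\le1$ and $w_j\to1$ for $t\to\infty$. The transform of $\kappa-w_j$ is $\hat\nu/(k_j+i\omega)$. Parseval's theorem now yields

$$
\begin{aligned}
\mathcal I&\ge\sum_jh_j^2\int dt\left[(\kappa-w_j)^2+\kappa(1-\kappa)\right]\\
&=\sum_jh_j^2\int dt\left[\frac{(1-w_j)\dot w_j}{k_j}+(1-\kappa)w_j\right]\ge\sum_j\frac{h_j^2}{2k_j}.
\end{aligned}\tag{S17}
$$

All inequalities become equalities if $\kappa_t$ is the unit step at $t=0$ and $v=\mathsf K\psi-\dot\psi$, where

$$
\psi_t=\sum_j\frac{h_j}{2k_j}e^{-k_j|t|}\phi_j,\qquad u_t=\mathsf K\int_{-\infty}^tds\,\psi_s-\mathsf K^{-1}\dot\psi_t-\kappa_th . \tag{S18}
$$

This control lies in $\mathcal T$, because $\mathsf K_+\psi-\mathsf K_-\ddot\psi=\dot\kappa\,\Pi h$. Truncating it to $[-T,T]$ gives admissible protocols whose cost converges to the bound (S17), as follows from Eq. (S13) and the exponential decay of $\psi_t$.

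Thus $\tilde{\mathcal C}^+_\lambda=\beta^2\sum_jh_j^2/k_j$. The substitution $(y,u,\kappa)\to(h-y,-u,1-\kappa)$ shows that $\tilde{\mathcal C}^-_\lambda$ has the same value. The geometric mean is covariant under congruence transformations [14], so $\langle\phi_i,(\mathsf K_+\#\mathsf K_-)\phi_j\rangle=k_j\delta_{ij}$. This proves Eq. (15).

### B. Reduction to Two Strokes

For proportional baths, $\mathcal L^{\rm r}=c^{-1/2}\mathcal L^{\rm e}$. Each edge $i$ of a polygon joins an odd and an even vertex. It thus defines a two-vertex polygon with data $\Delta\mathcal S_i$, $\tilde{\mathcal C}_i$ and $\mathcal L_i$.

Assign the weight $q_i=c^{-1/2}/(1+c^{-1/2})$ to r-edges and $q_i=1/(1+c^{-1/2})$ to e-edges. Every vertex belongs to one edge of each kind, so

$$
(\Delta\mathcal S,\tilde{\mathcal C},\mathcal L)=\sum_iq_i\,(\Delta\mathcal S_i,\tilde{\mathcal C}_i,\mathcal L_i).
$$

If $\mathcal Z_2$ denotes the right-hand side of Eq. (16), Hölder's inequality gives

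$$
\Delta\mathcal S\le(2\beta^3\mathcal Z_2)^{1/3}\sum_iq_i\,\tilde{\mathcal C}_i^{1/3}\mathcal L_i^{2/3}\le(2\beta^3\mathcal Z_2\,\tilde{\mathcal C}\mathcal L^2)^{1/3}.
$$

Hence $\mathcal Z^*\le\mathcal Z_2$. The reverse inequality holds by definition, which proves Eq. (16).

### C. Qutrit Refrigerator

At any inverse temperature $\beta'$, the Gibbs weights of the qutrit satisfy

$$
\ln\frac{\pi_1^2}{\pi_0\pi_2}=\alpha\beta'\hbar\Omega,\qquad \ln\frac{\pi_0}{\pi_1}=\lambda\beta'\hbar\Omega .
$$

They determine $\beta'$ and $\lambda$ smoothly, so assumption 2 holds for $\alpha\ne0$.

The space $\mathcal T^\perp$ is spanned by $z=(1,-2,1)$, and $\langle z,h\rangle=\alpha\hbar\Omega$. Since this space is one-dimensional, Eqs. (15) and (17) reduce to

$$
\tilde{\mathcal C}_\lambda=\frac{\beta^2\langle z,h\rangle^2}{\sqrt{\langle z,\mathsf Kz\rangle\langle z,\mathsf K^{-1}z\rangle}},\qquad \mathcal C^\perp_\lambda=\frac{\beta^2\langle z,h\rangle^2}{\langle z,z\rangle}.
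$$

For jumps between neighboring levels, the two quadratic forms are

$$
\langle z,\mathsf Kz\rangle=\sum_{n=1}^2f_n\left(\frac{z_n}{\pi_n}-\frac{z_{n-1}}{\pi_{n-1}}\right)^2,\qquad \langle z,\mathsf K^{-1}z\rangle=\sum_{n=1}^2\frac1{f_n}\Big(\sum_{l<n}z_l\Big)^2 .
$$

Inserting $z=(1,-2,1)$ gives Eq. (18).
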